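\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rmrk}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\Gamma}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\sech}{sech}

\title{Bicycle tracks with hyperbolic monodromy --\\ sharp curvature and perimeter bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $p>1$ and in every dimension, we find the infimum of $\int|\kappa|^p\,ds$ over the closed curves whose bicycle monodromy is not hyperbolic. It is $2\pi$, the value for the unit circle, when $p\geq p_*\approx1.51$, and it is an explicit smaller constant when $p<p_*$. The underlying criterion contains the pointwise curvature criterion of Bor, Hern\'andez-Lamoneda and Tabachnikov. We also extend their necessary condition, length $>2\pi$, from convex to all simple closed plane curves, with the length replaced by the perimeter of the convex hull.
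\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{The bicycling equation and monodromy.}
A bicycle in $\R^n$, $n\geq2$, is a unit segment whose rear end can move only along the line of the segment. Let the front end trace a closed $C^2$ curve $\G$ of length $L$, parametrized by arc length, with unit tangent $v=\G'$ and curvature $\kappa=|v'|\geq0$. If the rear end is at $\gamma=\G-r$, then the unit vector $r$ satisfies
\begin{equation}\label{eq:bike}
r'=v-(v\cdot r)\,r .
\end{equation}
The map $b(\G):r(0)\mapsto r(L)$ is the \emph{monodromy} of $\G$. It is a M\"obius transformation of $S^{n-1}$, by a theorem of Foote \cite{F} for $n=2$ and of Levi and Tabachnikov \cite[Theorem 3.1]{LT} for all $n$. We call it \emph{hyperbolic} if it has exactly two fixed points, one attracting and one repelling. For $n\geq3$ this includes the maps usually called loxodromic.

Levi and Tabachnikov \cite[Theorem 4.1]{LT} proved that a convex plane curve of area $>\pi$ has hyperbolic monodromy. More recently, Bor, Hern\'andez-Lamoneda and Tabachnikov \cite[Theorems 2 and 3]{BHT} found a sufficient condition and a necessary condition for smooth closed plane curves:
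\begin{itemize}
\item[(S)] if $\kappa\leq1$ and $\kappa\not\equiv1$, then $b(\G)$ is hyperbolic;
\item[(N)] if $\G$ is convex and $b(\G)$ is hyperbolic, then $L>2\pi$.
\end{itemize}
We replace the pointwise bound in (S) by optimal integral bounds, and we remove convexity from (N).

\paragraph{Statement of results.}
For $1<p<\infty$, set
$$
E_p(\G)=\int_0^L\kappa^p\,ds,\qquad K(\G)=\int_0^L\kappa\,ds,
$$
$$
C_p=\frac{p^p}{(p-1)^{p-1}}\int_0^\pi\sin^{p-1}\alpha\,d\alpha,\qquad B_p=\min\{C_p,\,2\pi\sqrt p\}.
$$
The constant $C_p$ increases from $\pi$ to $\infty$ (Remark \ref{rmk:C}), and $C_2=8$. Let $p_*\approx1.51$ be the solution of $C_p=2\pi$.

\begin{theorem}\label{thm:suf}
Let $\G$ be a closed immersed $C^2$ curve in $\R^n$, and suppose that
$$E_p(\G)\leq\min\{K(\G),B_p\}$$
for some $p>1$. Then $b(\G)$ is hyperbolic, unless $\G$ is a unit circle traversed one or more times.
\end{theorem}

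This contains (S). Indeed, if $\kappa\leq1$, then $E_p\leq K$ for every $p$, and $K\leq B_p$ for large $p$. Theorem \ref{thm:suf}, however, puts no bound on $\max\kappa$. By the Fenchel--Borsuk inequality \cite{Bo}, $K\geq2\pi$ for every closed curve, and this leads to a threshold that is exact for each $p$.

\begin{theorem}\label{thm:sharp}
For every $n\geq2$ and $p>1$, the infimum of $E_p$ over the closed immersed $C^2$ curves in $\R^n$ with non-hyperbolic monodromy equals
$$
\min\{2\pi,C_p\}=\begin{cases}C_p&\text{if }1<p<p_*,\\ 2\pi&\text{if }p\geq p_*.\end{cases}
$$
For $p<p_*$ it is not attained. For $p\geq p_*$ it is attained only by the unit circle, traversed once.
\end{theorem}

For example, \emph{every closed curve with $\int\kappa^2ds\leq2\pi$, other than the unit circle, has hyperbolic monodromy}. If $K\geq8$, as for a plane curve with turning number at least $2$, then $\int\kappa^2ds\leq8$ suffices, and $8$ is optimal under this assumption. We do not claim that the term $2\pi\sqrt p$ in $B_p$ is optimal. It has no effect on Theorem \ref{thm:sharp}.

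\begin{theorem}\label{thm:nec}
If a smooth simple closed plane curve has hyperbolic monodromy, then its convex hull has perimeter $>2\pi$. In particular, the curve has length $>2\pi$ and diameter $>2$.
\end{theorem}

These constants are optimal. Simplicity cannot be dropped, since there are arbitrarily short self-intersecting curves with a closed rear track \cite[\S6.2]{BHT}.

\paragraph{Related work.}
For \emph{convex plane} curves, the criterion $E_p<2\pi$ follows, for all $p>1$, from the area criterion of \cite{LT} and the theorem of Ferone, Kawohl and Nitsch \cite{FKN} that circles minimize $E_p$ among simple curves of given area. Theorem \ref{thm:sharp} shows that for general curves this criterion holds exactly when $p\geq p_*$.

The monodromy is also governed by the curve in hyperbolic space with the same curvatures as $\G$, and by a linear system of AKNS (Zakharov--Shabat) type \cite{BLPT}. In these terms, (S) is related to the fact that curves of curvature at most $c<1$ in $\mathbb H^n$ are quasi-geodesics (see \cite[Lemma 2.5]{Le}), and to the $L^\infty$ spectral bound in \cite{BOT}. The constant $C_p$ comes from a problem on the whole line, of the kind studied for $p=1$ in \cite{KS} and for Dirac operators with $L^p$ potentials in \cite{DGPV}. The value $C_2=8$ is also known as a critical energy for the elastic flow in $\mathbb H^2$ \cite{S}. Our concern is the periodic problem, where the extremal on the line competes with the circle.

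\paragraph{Sketch of the proofs.}
We compare \eqref{eq:bike} with the scalar equation $\alpha'=\kappa-\sin\alpha$, using nested spherical caps. This is close in spirit to Thurston's argument with nested half-planes, reported in \cite[\S4]{BHT}. As in \cite[\S4]{LT}, we then rescale $\G$ until the scalar equation has a neutral periodic solution.

The main step is a lower bound for $E_p$ along such a solution. A calibration gives $E_p\geq aK+\area(\Omega)$, where $0<a<1$ and $\Omega$ is a region in a phase plane. After symmetrizing $\Omega$, we show that its area exceeds $(1-a)B_p$. Thus $E_p$ exceeds a convex combination of $K$ and $B_p$.

Theorem \ref{thm:nec} rests on the positivity of the curvature of the bicycle connection, computed in \cite[\S4]{F}. The resulting monotonicity of the holonomy is a familiar device in contact topology; see \cite[Chapter 1]{ET}.

\paragraph{Contents of this article.}
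Section \ref{sec:ex} gives the examples that show sharpness, and Section \ref{sec:prelim} makes the reduction to a scalar equation. Theorems \ref{thm:suf} and \ref{thm:sharp} are proved in Section \ref{sec:suf}, and Theorem \ref{thm:nec} in Section \ref{sec:nec}. Section \ref{sec:q} states a remaining question. Throughout, $\beta:=p-1$.

\section{Two examples}\label{sec:ex}

For a plane curve with signed curvature $k$, the signed angle $\alpha$ from $r$ to $v$ satisfies the \emph{steering equation} \cite[Lemma 2.4]{LT}
\begin{equation}\label{eq:steer}
\alpha'=k-\sin\alpha .
\end{equation}
Its time-$L$ map $\Pi:\R\to\R$ is a lift of a circle map conjugate to $b(\G)$. Scaling a curve by $\lambda>0$ preserves $K$ and multiplies $E_p$ by $\lambda^{1-p}$.

\subsection{Circles}\label{sec:circ}
For a circle of radius $R>1$, equation \eqref{eq:steer} has one attracting and one repelling constant solution mod $2\pi$, so the monodromy is hyperbolic. Letting $R\to1$ shows that Theorem \ref{thm:nec} is sharp.

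For $R=1$, the solution $\alpha\equiv\pi/2$ gives a fixed point with derivative $1$. Hence the unit circle, which has $E_p=2\pi$, has non-hyperbolic monodromy in every $\R^n$.

\subsection{A long curve with one tight loop}
The model for the next example is the curvature $k(s)=(p/\beta)\sech(s/\beta)$, $s\in\R$. It has $\int k^p=C_p$, and it carries $\alpha$ from $0$ to $\pi$ according to $\alpha'=(\sin\alpha)/\beta$.

\begin{prop}\label{prop:loop}
For all $p>1$ and $\epsilon>0$, there is a smooth closed immersed plane curve with $E_p<C_p+\epsilon$ whose monodromy is not hyperbolic, in the plane or in any $\R^n$. Its total curvature $K$ can be taken arbitrarily large.
\end{prop}

\begin{proof}
Let $0<\eta<\pi/2$ and $V(\alpha)=|\sin\alpha|/\beta+\eta$. Let $\alpha$ solve $\alpha'=V(\alpha)$, going from $-\eta$ to $\pi+2\eta$ during a time interval $[0,L_0]$, and put $k_0=\alpha'+\sin\alpha$. Then
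$$
\int_0^{L_0}|k_0|^p\,ds=\int_{-\eta}^{\pi+2\eta}\frac{|V+\sin\alpha|^p}{V}\,d\alpha\longrightarrow C_p\quad\text{as }\eta\to0,
$$
by dominated convergence, since the integrand is at most $p^pV^\beta$. Fix $\eta$ so that this integral is less than $C_p+\epsilon$. Approximate $k_0$ in $L^p$ by a smooth $k$ with compact support in $(0,L_0)$. We can arrange that $\int|k|^p<C_p+\epsilon$ and that the solution of \eqref{eq:steer} with $\alpha(0)=-\eta$ has $\alpha(L_0)>\pi+\eta$.

The arc with curvature $k$ runs from a point $O_0$ to a point $O_1$ and is straight near its ends. Choose a smooth immersed arc $\sigma:[0,1]\to\R^2$ with $\sigma(0)=\sigma(1)=0$, straight near its ends, which leaves in the final direction of our arc and returns in its initial direction. It may have as many loops as we like. Let $\chi$ be a smooth function equal to $0$ near $0$ and to $1$ near $1$. For large $R$, the arc
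$$O_1+R\sigma+\chi\,(O_0-O_1)$$
completes our arc to a smooth closed immersed curve $\G$. The added arc has curvature $O(1/R)$ and length of order $R$, so it contributes $O(R^{1-p})$ to $E_p$.

Take $R$ so large that $E_p(\G)<C_p+\epsilon$, and that the added arc has $|k|\leq\frac12\sin\eta$ and length $>2\pi/\sin\eta$. Along this arc, $\alpha'\geq\frac12\sin\eta$ whenever $\pi+\eta\leq\alpha\leq2\pi-\eta$. Therefore $\Pi(-\eta)\geq2\pi-\eta$, and the translation number $\lim_{j\to\infty}\Pi^j(0)/(2\pi j)$ is at least $1$.

The translation number for $\lambda\G$ is continuous in $\lambda$. It vanishes for $\lambda>\max|k|$, because then $[-\pi/2,\pi/2]$ is forward invariant. Hence it equals $1/2$ for some $\lambda>1$. For this $\lambda$, the monodromy $b(\lambda\G)$ has an orbit of period two, which a hyperbolic map cannot have. Finally, $E_p(\lambda\G)<E_p(\G)$.
\end{proof}

\begin{rmrk}\label{rmk:C}
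Evaluating $C_p$ as a beta integral, one finds $C_p\to\pi$ as $p\to1$, $C_p\sim e\sqrt{2\pi p}$ as $p\to\infty$, and
$$
\frac{d}{dp}\log C_p=\log\frac p{p-1}-\int_0^1\frac{t^{p-1}}{1+t}\,dt>\frac1p-\frac1p=0 .
$$
Thus $p_*$ is well defined, and $B_p\to\infty$.
\end{rmrk}

\section{Preliminaries}\label{sec:prelim}

\subsection{Comparison with a scalar equation}
Let $\G$ be a closed curve in $\R^n$. We use \eqref{eq:steer} with the unsigned curvature in place of $k$:
\begin{equation}\label{eq:scalar}
\alpha'=\kappa-\sin\alpha .
\end{equation}

\begin{lemma}\label{lem:comp}
Let $r$ solve \eqref{eq:bike}, and let $\vartheta\in[0,\pi]$ be the angle between $r$ and $v$. If $\alpha:[s_0,L]\to(0,\pi)$ solves \eqref{eq:scalar} and $\vartheta(s_0)\leq\alpha(s_0)$, then $\vartheta\leq\alpha$ on $[s_0,L]$.
\end{lemma}

\begin{proof}
We have $(\cos\vartheta)'=v'\cdot r+\sin^2\vartheta$. Since $v'\perp v$, we also have $|v'\cdot r|\leq\kappa\sin\vartheta$. Hence $\vartheta'\leq\kappa-\sin\vartheta$ wherever $0<\vartheta<\pi$.

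Suppose that $\vartheta(s_2)>\alpha(s_2)$, and let $s_1$ be the last time before $s_2$ at which $\vartheta=\alpha$. Just after $s_1$ we have $0<\vartheta<\pi$ and $(\vartheta-\alpha)'\leq\vartheta-\alpha$. Gronwall's inequality gives $\vartheta\leq\alpha$ there, a contradiction.
\end{proof}

We also need the following standard fact.

\begin{lemma}\label{lem:cap}
A M\"obius transformation of $S^{n-1}$ that maps a closed round cap, of angular radius in $(0,\pi)$, into its interior is hyperbolic.
\end{lemma}

\begin{proof}
The map strictly contracts the Poincar\'e metric of the open cap, so it has a fixed point at which its conformal factor is less than $1$. Sending this point to infinity turns the map into a similarity of $\R^{n-1}$ with ratio greater than $1$.
\end{proof}

\subsection{A neutral periodic solution}

\begin{lemma}\label{lem:neutral}
If $b(\G)$ is not hyperbolic, then for some $\lambda\geq1$ equation \eqref{eq:scalar} for the curve $\lambda\G$ has a periodic solution with values in $(0,\pi)$ and with $\int\cos\alpha\,ds=0$ over the curve.
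\end{lemma}

\begin{proof}
In the arc length of $\G$, the equation for $\lambda\G$ reads $\alpha'=\kappa-\lambda\sin\alpha$. Let $\Pi_\lambda$ be its time-$L$ map. Since $\kappa\geq0$, a positive solution stays positive, and a solution that reaches $\pi$ never drops below $\pi$. Since $\kappa\not\equiv0$, we have $\Pi_\lambda(0)>0$ and $\Pi_\lambda(\pi)>\pi$.

Let $\Lambda$ be the set of $\lambda>0$ such that $\Pi_\lambda(\alpha_0)<\alpha_0$ for some $\alpha_0\in(0,\pi)$. It is open, and it contains every $\lambda>\max\kappa$ (take $\alpha_0=\pi/2$).

We claim that $1\notin\Lambda$. Otherwise the solution starting at $\alpha_0$ stays in $(0,\pi)$ during $[0,L]$. By Lemma \ref{lem:comp}, $b(\G)$ then maps the cap of radius $\alpha_0$ about $v(0)$ into the concentric cap of radius $\Pi_1(\alpha_0)<\alpha_0$. This contradicts Lemma \ref{lem:cap}.

Now let $\lambda=\inf(\Lambda\cap[1,\infty))$. Then $\lambda\notin\Lambda$, so $\Pi_\lambda(\alpha_0)\geq\alpha_0$ on $[0,\pi]$. Since $\lambda$ lies in the closure of $\Lambda$, equality holds at some $\alpha_0\in[0,\pi]$, necessarily an interior point. The solution $\alpha$ starting at this point is periodic, has values in $(0,\pi)$, and satisfies
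$$
1=\Pi_\lambda'(\alpha_0)=\exp\Big(-\lambda\int_0^L\cos\alpha\,ds\Big).\qedhere
$$
\end{proof}

\section{Proof of Theorems \ref{thm:suf} and \ref{thm:sharp}}\label{sec:suf}

Both theorems follow from the next inequality, which is proved in Section \ref{sec:key}.

\begin{prop}\label{prop:key}
Let $\kappa\geq0$ be continuous and $L$-periodic. Suppose that \eqref{eq:scalar} has a non-constant $L$-periodic solution with values in $(0,\pi)$ and with $\int_0^L\cos\alpha\,ds=0$. Then there is $a\in(0,1)$ such that
$$E_p>aK+(1-a)B_p .$$
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:suf}]
Suppose that $b(\G)$ is not hyperbolic, and take $\lambda$ and $\alpha$ from Lemma \ref{lem:neutral}. Since $\lambda\geq1$, the curve $\lambda\G$ also satisfies $E_p\leq\min\{K,B_p\}$. By Proposition \ref{prop:key}, $\alpha$ is constant. Hence $\alpha\equiv\pi/2$, and $\G$ has curvature $\kappa\equiv\lambda$. The inequality $E_p(\G)\leq K(\G)$ now forces $\lambda=1$.

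By Lemma \ref{lem:comp}, $b(\G)$ maps the closed hemisphere centered at $v(0)$ into itself. By Lemma \ref{lem:cap}, some solution $r$ that starts in this hemisphere ends with $\vartheta(L)=\pi/2$. If it had $\vartheta(s_0)<\pi/2$ for some $s_0$, we could compare it with a solution of \eqref{eq:scalar} with $\vartheta(s_0)<\alpha(s_0)<\pi/2$. Such a solution stays in $(0,\pi/2)$, so we would get $\vartheta(L)<\pi/2$.

Therefore $r\cdot v\equiv0$. Then $r'=v$, so $\gamma$ is constant, and $0=(r\cdot v)'=1+r\cdot v'$. Since $|v'|=1$, this gives $r''=v'=-r$. Thus $\G=\gamma+r$ is a unit circle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The infimum is at most $\min\{2\pi,C_p\}$ by Section \ref{sec:circ} and Proposition \ref{prop:loop}. Conversely, let $\G$ have non-hyperbolic monodromy and $E_p\leq\min\{2\pi,C_p\}$. Since $K\geq2\pi$, Theorem \ref{thm:suf} applies, so $\G$ is a unit circle traversed $j\geq1$ times. Then $E_p=2\pi j$, which forces $j=1$ and $C_p\geq2\pi$.
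\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}\label{sec:key}

Put $x=\log\tan(\alpha/2)$, so that $\sin\alpha=1/\cosh x$ and $\cos\alpha=-\tanh x$. Equation \eqref{eq:scalar} becomes
$$x'=\kappa\cosh x-1 .$$
Since $x$ is not constant and $\int_0^L\tanh x\,ds=0$, the range $[x_{\min},x_{\max}]$ of $x$ contains $0$ in its interior. Integrating $(\log\cosh x)'=\kappa\sinh x-\tanh x$ gives
\begin{equation}\label{eq:mean}
\int_0^L\kappa\sinh x\,ds=0 .
\end{equation}

For $P\geq0$, let $\psi(P)=p\,(P/\beta)^{\beta/p}$. This function is strictly concave, and
\begin{equation}\label{eq:young}
\kappa\,\psi(P)\leq\kappa^p+P,\qquad \max_{P\geq0}\big(\psi(P)-P\cosh x\big)=\cosh^{-\beta}x .
\end{equation}
The first relation is Young's inequality. The maximum in the second is attained at $P=\beta\cosh^{-p}x$.

\medskip\noindent\textbf{Step 1.} \emph{A supporting line.}

Consider the function $f(\xi)=(1+\xi^2)^{-\beta/2}$ on $[\sinh x_{\min},\sinh x_{\max}]$. Among the affine functions $a+q\xi$ that are $\leq f$ on this interval, choose one with the largest $a$. Since $f$ is positive and is less than $1$ at both endpoints, $0<a<1=f(0)$. The line touches the graph of $f$ on both sides of $0$, for otherwise it could be tilted so as to increase $a$. Thus
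\begin{equation}\label{eq:line}
a+q\sinh x\leq\cosh^{-\beta}x\quad\text{on }[x_{\min},x_{\max}],
\end{equation}
with equality at two points $x_1<0<x_2$.

\medskip\noindent\textbf{Step 2.} \emph{$E_p\geq aK+\area(\Omega)$, where}
$$
\Omega=\{(x,P):\ x_{\min}\leq x\leq x_{\max},\ P\geq0,\ P\cosh x+a+q\sinh x\leq\psi(P)\}.
$$

By \eqref{eq:young} and \eqref{eq:line}, each vertical section of $\Omega$ is a non-empty interval $[P_-(x),P_+(x)]$. By strict concavity, its endpoints are continuous in $x$. Whenever $(x(s),P)\in\Omega$, we have
$$
\kappa^p-\kappa(a+q\sinh x)\ \geq\ \kappa\big(\psi(P)-a-q\sinh x\big)-P\ \geq\ P(\kappa\cosh x-1)=Px' .
$$
Take $P=P_+(x)$ where $x'\geq0$, and $P=P_-(x)$ where $x'<0$. Integrating and using \eqref{eq:mean}, we get
$$
E_p-aK\geq\int_0^LP_-(x)\,x'\,ds+\int_0^L\big(P_+(x)-P_-(x)\big)\max\{x',0\}\,ds .
$$
The first integral vanishes by periodicity. The second is at least $\area(\Omega)$, because $x$ passes from $x_{\min}$ to $x_{\max}$ within one period.

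\medskip\noindent\textbf{Step 3.} \emph{$\area(\Omega)\geq\area(\Omega_a)$, where}
$$
\Omega_a=\{(x,P):\ x\in\R,\ P>0,\ P\cosh x+a<\psi(P)\}.
$$

We compare horizontal sections. Fix $P$ for which the section of $\Omega_a$ is non-empty, that is, $P+a<\psi(P)$, and let
$$I=\{x\in\R:\ P\cosh x+q\sinh x<\psi(P)-a\}.$$
Then $0\in I$. On the other hand, $x_1,x_2\notin I$, by \eqref{eq:young} and the equality in \eqref{eq:line}.

If $P\leq|q|$, the function $P\cosh x+q\sinh x$ is monotone, so $I$ contains $x_1$ or $x_2$. Hence $P>|q|$, and this function has the form $\sqrt{P^2-q^2}\,\cosh(x-x_0)$. It follows that $I$ is an interval inside $(x_1,x_2)$, and so it lies in the section of $\Omega$. Its length is
$$
2\arcosh\frac{\psi(P)-a}{\sqrt{P^2-q^2}}\ \geq\ 2\arcosh\frac{\psi(P)-a}{P},
$$
and the right-hand side is the length of the section of $\Omega_a$.

\medskip\noindent\textbf{Step 4.} \emph{$\area(\Omega_a)>(1-a)B_p$.}

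For $m\geq0$, let $G(m)$ be the length of the interval $\{Q>0:\psi(Q)-Q>m\}$. Then $G(0)=p^p/\beta^\beta$, and $G(m)=0$ for $m\geq1$. The substitution $P=Q\cosh^{-p}x$ gives
\begin{equation}\label{eq:area}
\area(\Omega_a)=\int_\R G(a\cosh^\beta x)\cosh^{-p}x\,dx .
\end{equation}
For $a=0$ the right-hand side equals $C_p$, because $\int_\R\cosh^{-p}x\,dx=\int_0^\pi\sin^\beta\alpha\,d\alpha$.

We compare $G$ with the function
$$
G_0(m)=\int_m^1\frac{du}{\sqrt{1-u^{2/\beta}}}\quad(0\leq m\leq1),\qquad G_0(m)=0\quad(m\geq1),
$$
for which the same integral can be evaluated. Substituting $u=c\cosh^\beta x$ and then $t=\tanh x$, we obtain, for $0\leq a\leq1$,
\begin{equation}\label{eq:model}
\int_\R G_0(a\cosh^\beta x)\cosh^{-p}x\,dx
=\int_a^1\!\!\int_{t^2<1-c^{2/\beta}}\frac{dt\,dc}{\sqrt{1-c^{2/\beta}-t^2}}=\pi(1-a).
\end{equation}
Put $\omega=B_p/\pi$. Taking $a=0$ in \eqref{eq:area} and \eqref{eq:model} shows that $G(0)/G_0(0)=C_p/\pi$. So the definition of $B_p$ gives
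\begin{equation}\label{eq:omega}
G(0)\geq\omega G_0(0),\qquad \omega^2\leq4p .
\end{equation}

\begin{lemma}\label{lem:G}
$G\geq\omega G_0$ on $[0,1]$, and in $(0,1)$ equality can hold only at isolated points.
\end{lemma}

Together with \eqref{eq:area} and \eqref{eq:model}, this lemma gives Step 4. Steps 2--4 prove Proposition \ref{prop:key}. \qed

\subsection{Proof of Lemma \ref{lem:G}}

We show that $G-\omega G_0$ first increases and then decreases, where either part may be absent. Write $m=e^{-\beta T}$ with $T>0$. A dot denotes $d/dT$.

\medskip\noindent\textbf{Step 1.} \emph{Differential equations.}

With $Q=\beta\tau^p$, the equation $\psi(Q)-Q=m$ reads $\tau^\beta(p-\beta\tau)=m$. It has two roots, $0<\tau_-<1<\tau_+<p/\beta$, and along each of them
$$
\frac{dQ}{dm}=\frac{\tau}{1-\tau},\qquad \dot\tau=\frac{\tau(p-\beta\tau)}{p(\tau-1)} .
$$
Consequently
$$
g:=-\frac{dG}{dm}=\frac1{\tau_+-1}-\frac1{\tau_--1}.
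$$
Note that $\dot g<0$, that $g\to\infty$ as $T\to0$, and that $g\to p$ as $T\to\infty$.

Both functions $W=1/(\tau_\pm-1)$ satisfy $p\dot W=-W(W+1)(W-\beta)$. Hence the shifted functions $w_\pm=1/(\tau_\pm-1)+(1-\beta)/3$ satisfy
$$
p\dot w=-w^3+Aw-A_0,\qquad A=\tfrac13(1+\beta+\beta^2),
$$
with a constant $A_0$ whose value we do not need. For $g=w_+-w_-$ and $z:=w_++w_-$, this gives
\begin{align}
p\dot g&=-g\big(\tfrac14g^2+\tfrac34z^2-A\big),\label{eq:g}\\
p\dot z&=-z\big(\tfrac34g^2+\tfrac14z^2-A\big)-2A_0 .\label{eq:z}
\end{align}

\medskip\noindent\textbf{Step 2.} \emph{$z(0)=0$, and $z^2$ is non-decreasing in $T$.}

As a function of $\tau$, $T$ has a non-degenerate minimum, equal to $0$, at $\tau=1$. Thus $\tau_\pm=\phi(\pm\sqrt T)$ for an analytic function $\phi$ with $\phi(0)=1$ and $\phi'(0)>0$. The simple pole of $1/(\phi-1)$ cancels in the sum $w_++w_-$, so $z$ is analytic in $T$ at $T=0$. By \eqref{eq:z}, $zg^2$ is then bounded as $T\to0$, whence $z(0)=0$.

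Differentiating \eqref{eq:z} at a point where $\dot z=0$ and $z\neq0$, we get
$$p\,z\ddot z=-\tfrac32z^2g\dot g>0 .$$
Therefore $z^2$ has no positive local maximum on $(0,\infty)$. Since $z(0)=0$, it is non-decreasing.

\medskip\noindent\textbf{Step 3.} \emph{At most one change of sign.}

Let $g_0=-dG_0/dm=(1-e^{-2T})^{-1/2}$, and put
$$y=g^{-2},\qquad y_0=(\omega g_0)^{-2}=(1-e^{-2T})/\omega^2 .$$
Both functions vanish at $T=0$. By \eqref{eq:g},
$$
\dot y=\frac1{2p}-\mu y,\quad\text{where }\ \mu=\frac2p\Big(A-\frac34z^2\Big),
$$
and $\mu$ is non-increasing by Step 2. Since $\dot y_0=2/\omega^2-2y_0$, we have
$$
\frac d{dT}(y-y_0)+\mu\,(y-y_0)=h,\quad\text{where }\ h=\Big(\frac1{2p}-\frac2{\omega^2}\Big)+(2-\mu)\,y_0 .
$$
The constant in parentheses is $\leq0$ by \eqref{eq:omega}. So if $h(T_1)>0$, then $\mu(T_1)<2$, and $h$ is increasing on $[T_1,\infty)$. It follows that $(y-y_0)\exp\int_0^T\mu$ starts at $0$, is non-increasing on an initial interval, and is increasing afterwards. Thus there is $T_*\in[0,\infty]$ such that $y\leq y_0$ for $T<T_*$ and $y>y_0$ for $T>T_*$.

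Let $D=G-\omega G_0$, so that $dD/dm=\omega g_0-g$. We have shown that $D$ is increasing for $m<e^{-\beta T_*}$ and non-increasing for $m>e^{-\beta T_*}$. Since $D(0)\geq0$ by \eqref{eq:omega}, and $D(1)=0$, we conclude that $D\geq0$.

Finally, $D$ is analytic on $(0,1)$, so it remains to exclude $D\equiv0$. In that case $h\equiv0$, which gives $\omega^2=4p$ and $\mu\equiv2$. Letting $T\to\infty$ in $g=\omega g_0$ gives $\omega=p$, so $p=4$. But then $\mu(0)=2A/p=13/6\neq2$. \qed

\section{Proof of Theorem \ref{thm:nec}}\label{sec:nec}

In the plane, write $r=-(\cos\theta,\sin\theta)$. Along a smooth path $(X,Y)$, with any parametrization, the bicycling equation reads
\begin{equation}\label{eq:theta}
\theta'=X'\sin\theta-Y'\cos\theta .
\end{equation}
Its transport maps are increasing diffeomorphisms of $\R$ that commute with translation by $2\pi$.

Let $F=(X,Y):[0,2]\times\R/\Z\to\R^2$ be a smooth family of closed curves $F(u,\cdot)$, with Jacobian $J=X_uY_t-X_tY_u$. Let $M_u$ be the transport along $F(u,\cdot)$, and let $S_u$ be the transport along the path of base points $F(\cdot,0)$, from $0$ to $u$. Put $N_u=S_u^{-1}M_uS_u$.

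\begin{lemma}\label{lem:mono}
If $J(u,\cdot)>0$, then $\partial_uN_u(\theta_0)>0$ for all $\theta_0\in\R$.
\end{lemma}

\begin{proof}
Let $\theta(u,t)$ solve \eqref{eq:theta} in $t$, with $\theta(u,0)=S_u(\theta_0)$, and set
$$w=\theta_u-X_u\sin\theta+Y_u\cos\theta .$$
Then $w(u,0)=0$. Differentiating \eqref{eq:theta} with respect to $u$, we find
\begin{align*}
w_t&=(X_t\cos\theta+Y_t\sin\theta)\,\theta_u-(X_u\cos\theta+Y_u\sin\theta)\,\theta_t\\
&=(X_t\cos\theta+Y_t\sin\theta)\,w+J .
\end{align*}
Hence $w(u,1)>0$. On the other hand, $\theta(u,1)=S_u(N_u(\theta_0))$, and so
$$w(u,1)=S_u'(N_u(\theta_0))\,\partial_uN_u(\theta_0).\qedhere$$
\end{proof}

Let $\G$ be a simple closed curve with hyperbolic monodromy, and let $\Delta$ be a smooth convex curve that contains $\G$ in its interior. Reversing a curve inverts its monodromy, so we may orient both curves counterclockwise. By the smooth Schoenflies and annulus theorems, there is an orientation preserving diffeomorphism $\Phi$ from the disk of radius $2$ onto the region bounded by $\Delta$ that takes the unit circle to $\G$. Apply Lemma \ref{lem:mono} to $F(u,t)=\Phi(ue^{2\pi it})$. Since $N_0$ is the identity,
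$$\theta_0<N_1(\theta_0)<N_2(\theta_0)\quad\text{for all }\theta_0 .$$

The monodromy of $\G$ has a fixed point, so $N_1(\theta_0)-\theta_0\in2\pi\Z$ for some $\theta_0$. This difference is positive, hence at least $2\pi$. Therefore $N_2(\theta_0)>\theta_0+2\pi$, that is,
$$M_2(\theta_1)>\theta_1+2\pi,\quad\text{where }\theta_1=S_2(\theta_0).$$
By \eqref{eq:theta}, $|\theta'|$ never exceeds the speed of the front wheel (compare \cite[\S6.2]{BHT}). Thus $\Delta$ has length $>2\pi$.

The length of $\Delta$ can be taken arbitrarily close to the perimeter of the convex hull of $\G$, so this perimeter is at least $2\pi$. Hyperbolicity is an open condition, so the same bound holds for $\lambda\G$ with some $\lambda<1$. This gives the strict inequality. Finally, the perimeter of the convex hull is at most $L$, and by Cauchy's formula it is at most $\pi$ times the diameter. \qed

\section{A remaining question}\label{sec:q}

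For $p<p_*$, the curves that do better than the circle in Theorem \ref{thm:sharp} are modeled on an arc that turns through the angle $p\pi>\pi$ and crosses itself. Is the infimum equal to $2\pi$ for every $p>1$ if only \emph{simple} plane curves are allowed? The answer is yes for $p\geq p_*$ by Theorem \ref{thm:sharp}, and for convex curves by \cite{FKN,LT}. We have not settled the remaining case.

\end{document}
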